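\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frko}{{\mathfrak o}}
\newcommand{\frkp}{{\mathfrak p}}
\newcommand{\frkk}{{\mathfrak k}}
\newcommand{\frke}{{\mathfrak e}}
\newcommand{\frkD}{{\mathfrak D}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\vpi}{\varpi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ua}{{\underline a}}
\newcommand{\trs}{\,{}^t\!}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\EGK}{EGK}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
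\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The Ikeda-Katsurada formula]{A direct proof of the Ikeda-Katsurada formula for the Siegel series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikeda and Katsurada expressed the Siegel series of a half-integral matrix over a non-archimedean local field of characteristic $0$ through its extended Gross-Keating datum. We give a short proof of their formula, which starts from the definition of the series and is the same in every residue characteristic. It does not use local densities, reduced forms or the functional equation. The functional equation is a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The Siegel series is the local factor of a Fourier coefficient of the Siegel Eisenstein series. It also enters the construction of the Duke-Imamoglu-Ikeda lift \cite{Ike1}, and its derivatives compute local intersection numbers (cf.\ \cite{G-K}, \cite{C-Y}). Following work of Kitaoka (cf.\ \cite{Ki1}, \cite{Ki2}), Katsurada \cite{Kat} evaluated it over $\ZZ_p$ in every degree. Ikeda and Katsurada \cite{IK2} then found a formula which holds over every non-archimedean local field of characteristic $0$.

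Their formula makes no distinction between dyadic and non-dyadic fields, but its proof does. That proof rests on the functional equation of the Siegel series \cite{Ike2} and on the theory of reduced forms \cite{IK1}, and it requires a long analysis of dyadic matrices in addition. We know of no other proof. Cho and Yamauchi \cite{C-Y} describe the series by counting lattices, but their induction formula uses \cite{IK2}. The functional equation has been reproved by the local theory of quadratic forms, in special cases by Cho and Kang \cite{C-K}, and recently by He, Li, Shi, Yang and Zhu \cite{HLSYZ}, who extend it to vertex lattices. In this paper we derive the explicit formula itself from the definition of the series.

Let us state the formula. Let $F$ be a non-archimedean local field of characteristic $0$, with ring of integers $\frko$ and residue field $\frkk$ of order $q$. To a non-degenerate half-integral matrix $B$ are attached its normalized Siegel series $\widetilde F(B,X)$ and its extended Gross-Keating datum $\EGK(B)$. To a datum $G$ is attached a function $\widetilde\calf(G;Y,X)$, given by an explicit recursion which does not involve $F$. The definitions are recalled in Sections 2, 3 and 4.

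\begin{theorem}[{\cite[Theorem 1.1]{IK2}}]\label{th.main}
For every non-degenerate half-integral matrix $B$ over $\frko$, of any degree,
\[\widetilde F(B,X)=\widetilde\calf(\EGK(B);q^{1/2},X).\]
\end{theorem}

The proof is completed in Section 6. We compare it here with the earlier one. In \cite{Kat} and \cite{IK2}, a recursion for local densities is combined with the functional equation. In \cite{IK2} this expresses $\widetilde F(B,X)$ as an average over perturbations of the upper left block $A$ of degree $n-1$, where $n$ is the degree of $B$, and reduced forms are used to control the perturbations. In the dyadic case there remain two families of matrices with no suitable block $A$. Each needs its own recursion of step two, and the second needs a further induction and delicate computations of Hilbert symbols.

We replace all this by two arguments. An optimal form has two residue spaces, which are quadratic spaces over $\frkk$, and we call a matrix regular if they have no singular vector. First, if $A$ and $B$ are regular, then the Siegel series of $B$ and of $A\perp 0$ differ by an explicit multiple of the Siegel series of $A$. Indeed, after completing the square in the defining integral, Hensel's lemma cancels everything outside one lattice. This gives Katsurada's two-term recursion over every $F$ (Theorem \ref{th.ind}). Secondly, the recursion can be read backwards: it determines the series of $A$ from that of $B$. So we are free to \emph{add} a variable to $B$, and then Witt's theorem over $\frkk$ supplies the regular blocks which were missing (Proposition \ref{prop.comp}). No exceptional family remains.

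Theorem \ref{th.main} and the notions in its statement are due to Ikeda and Katsurada. Lemma \ref{lem.zero} is Kitaoka's formula \cite{Ki2}, and Lemma \ref{lem.square} was suggested by the classical way of computing a local density in two stages (cf.\ \cite{Ki1}). The residue spaces are Springer's residue forms, in the version for Goldman-Iwahori norms (cf.\ \cite{G-I}, \cite{B-T}, \cite{E-T}). Lemmas \ref{lem.opt}, \ref{lem.inv} and \ref{lem.naive} are counterparts, in this language, of results of \cite{IK1}. All these lemmas are proved below. Beyond elementary facts on local fields, we quote only the facts (Q1)--(Q3) of Section 3 on quadratic spaces over a finite field.

\medskip
{\bf Notation.} We write $\frkp=\vpi\frko$ for the maximal ideal of $\frko$, and normalize $\ord$ and $|\ |$ by $\ord\vpi=1$ and $|\vpi|=q^{-1}$. The set $\calh_n(\frko)$ of half-integral matrices consists of the $(b_{ij})\in\Sym_n(F)$ with all $b_{ii}$ and $2b_{ij}$ in $\frko$. We put $B[x]=\trs xBx$, and $(x,y)=2\trs xBy$ when $B$ is understood. The upper left block of $B$ of degree $k$ is $B^{(k)}$. The standard basis of $F^n$ is $e_1,\ldots,e_n$, and $F^k$ is identified with the span of $e_1,\ldots,e_k$. Haar measures give volume $1$ to $\frko^n$ and to $\Sym_n(\frko)$. The degree $0$ is allowed.

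\section{Siegel series}

Fix a character $\psi$ of $F$ which is trivial on $\frko$ but not on $\frkp^{-1}$. For $R\in\Sym_n(F)$ put $\mu(R)=[R\frko^n+\frko^n:\frko^n]$, so that
\begin{equation}\label{eq.mu}
\mu(R)^{-1}=\vol\{x\in\frko^n \mid Rx\in\frko^n\}.
\end{equation}
The Siegel series of a possibly degenerate $B\in\calh_n(\frko)$ is
\begin{equation}\label{eq.b}
b(B,s)=\int_{\Sym_n(F)}\psi(\tr BR)\,\mu(R)^{-s}\,dR .
\end{equation}
The integral is a sum over $\Sym_n(F)/\Sym_n(\frko)$, and it depends only on the $GL_n(\frko)$-class of $B$. At most $q^{jn(n+1)/2}$ terms have $\mu(R)=q^j$. Hence $b(B,s)$ is a power series in
\[t=q^{-s},\]
and the sums and integrals below converge absolutely for large $\mathrm{Re}\,s$.

Let $B$ be non-degenerate, and put $D_B=(-4)^{[n/2]}\det B$. For odd $n$, put $\frke_B=\ord D_B$, and let $\eta_B$ be the Clifford invariant, which is $1$ if $B$ is split over $F$ and $-1$ if not. For even $n$, put $\frke_B=\ord D_B-\ord\frkD_B$, where $\frkD_B$ is the discriminant of $F(\sqrt{D_B})/F$, and put $\xi_B=1,-1$ or $0$ according as this extension is trivial, unramified quadratic or ramified. We write $\zeta(B)$ for $\eta_B$ if $n$ is odd and for $\xi_B$ if $n$ is even. Put
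\[\gamma(B,t)=(1-t)\prod_{i=1}^{[n/2]}(1-q^{2i}t^2)\times
\begin{cases}1&\text{if $n$ is odd,}\\ (1-q^{n/2}\xi_Bt)^{-1}&\text{if $n$ is even,}\end{cases}\]
\[F(B,t)=\frac{b(B,s)}{\gamma(B,t)},\qquad
\widetilde F(B,X)=X^{-\frke_B/2}F(B,q^{-(n+1)/2}X).\]
For $n=0$ we have $\frke_B=0$ and $\xi_B=b=\gamma=\widetilde F=1$. It is known that the power series $F(B,t)$ is a polynomial, but we shall not need this.

In the next two lemmas $n\ge1$ and $A\in\calh_{n-1}(\frko)$. For $S\in\Sym_{n-1}(F)$, $m\in F^{n-1}$ and $\tau\in F$ we write
\[\mu(S,m,\tau)=\mu\begin{pmatrix}S&m\\ \trs m&\tau\end{pmatrix}.\]

\begin{lemma}\label{lem.zero}
We have
\[b(A\perp0,s)=\frac{(1-t)(1+qt)}{1-q^{n+1}t^2}\,b(A,s-1).\]
\end{lemma}

\begin{proof}
Fix $S$. The lattice $L=S\frko^{n-1}+\frko^{n-1}$ has volume $\mu(S)$, and its dual is $L^*=\{y\in\frko^{n-1}\mid Sy\in\frko^{n-1}\}$. Given $m$, let $j\ge0$ be least with $\vpi^jm\in L$, and choose $y_0\in\frko^{n-1}$ with $Sy_0+\vpi^jm\in\frko^{n-1}$. The vectors $(y,\lambda)\in\frko^{n-1}\times\frko$ with $Sy+\lambda m\in\frko^{n-1}$ form a lattice of index $q^j\mu(S)$, spanned by $L^*\times0$ and $(y_0,\vpi^j)$. Its image in $F/\frko$ under $(y,\lambda)\mapsto\trs my+\tau\lambda$ is generated by $\frkp^{-j}$ and $\trs my_0+\vpi^j\tau$. By \eqref{eq.mu},
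\[\mu(S,m,\tau)=q^{2j}\mu(S)\max(1,|\vpi^j\trs my_0+\vpi^{2j}\tau|).\]
Since $\int_F\max(1,|\tau|)^{-s}d\tau=(1-t)/(1-qt)$, we obtain
\[\int_F\mu(S,m,\tau)^{-s}d\tau=\mu(S)^{-s}(qt)^{2j}\frac{1-t}{1-qt}.\]
The vectors $m$ with a given $j$ fill a set of volume $\mu(S)$ if $j=0$, and of volume $\mu(S)(1-q^{1-n})q^{j(n-1)}$ if $j>0$. Therefore
\[\iint\mu(S,m,\tau)^{-s}\,d\tau\,dm=\mu(S)^{1-s}\,\frac{1-t}{1-qt}\cdot\frac{1-q^2t^2}{1-q^{n+1}t^2}.\]
Multiply by $\psi(\tr AS)$ and integrate over $S$.
\end{proof}

For $i\ge0$ and $c\in F$, let $\Psi_i(c)$ be the mean value of $\psi(\tau c)$ over $|\tau|=q^i$. It equals $1$, $-1/(q-1)$ or $0$ according as $\ord c\ge i$, $\ord c=i-1$ or $\ord c<i-1$. Hence the function
\[h(c)=\Psi_0(c)+(1-q^{-1})\sum_{i\ge1}(q^nt)^i\Psi_i(c)\]
depends only on $\ord c$.

\begin{lemma}\label{lem.square}
There is an integrable function $w$ on $F^{n-1}$, depending only on $A$ and $s$, which is invariant under translation by $\frko^{n-1}$ and satisfies $w(0)=b(A,s)$, such that
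\[b(B,s)=\int_{F^{n-1}}h(B[m+e_n])\,w(m)\,dm\]
for every $B\in\calh_n(\frko)$ with $B^{(n-1)}=A$.
\end{lemma}

\begin{proof}
Let $\tau$ be the last diagonal entry of $R$ in \eqref{eq.b}. The integrand depends on $\tau$ only modulo $\frko$, so the integral over $\tau\in\frko$ may be replaced by the mean over $|\tau|=1$. Thus only values $|\tau|\ge1$ occur. For such a $\tau$ we substitute
\[R=\begin{pmatrix}S+\tau m\trs m&\tau m\\ \tau\trs m&\tau\end{pmatrix}.\]
Then $dR=|\tau|^{n-1}dS\,dm\,d\tau$ and $\tr BR=\tr AS+\tau B[m+e_n]$. The matrix $R$ sends $(y,\lambda)$ to $(Sy+\lambda'm,\lambda')$, where $\lambda'=\tau(\trs my+\lambda)$. If $\lambda'\in\frko$, then $\lambda\in\frko$ is equivalent to $\trs my\in\frko$. Computing the volume \eqref{eq.mu} in the coordinates $(y,\lambda')$, we find
\[\mu(R)=|\tau|\,\mu(S,m,0).\]
Integration over $\tau$ now gives the assertion, with
\[w(m)=\int_{\Sym_{n-1}(F)}\psi(\tr AS)\,\mu(S,m,0)^{-s}\,dS.\qedhere\]
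\end{proof}

\section{The Gross-Keating invariant and residue spaces}

For $\ua=(a_1,\ldots,a_n)\in\ZZ_{\ge0}^n$, let $\calm(\ua)$ be the set of symmetric matrices $(b_{ij})$ with $\ord b_{ii}\ge a_i$ and $\ord(2b_{ij})\ge(a_i+a_j)/2$ for all $i,j$. Except in the proof of Lemma \ref{lem.inv}, the sequence $\ua$ is always non-decreasing. We call an index $k$ an \emph{end} of $\ua$ if $k=n$ or $a_k<a_{k+1}$.

\begin{definition}[cf.\ \cite{G-K}, \cite{IK1}]\label{def.GK}
Let $B\in\calh_n(\frko)$ be non-degenerate. Its Gross-Keating invariant $\GK(B)$ is the lexicographically greatest non-decreasing $\ua$ such that $\calm(\ua)$ meets the $GL_n(\frko)$-class of $B$. The members of this class lying in $\calm(\GK(B))$ are called optimal. Let $B'$ be one of them, let $k_1<\cdots<k_r$ be the ends of $\ua=\GK(B)$, and put $n_i=k_i-k_{i-1}$, where $k_0=0$. The extended Gross-Keating datum of $B$ is
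\[\EGK(B)=\bigl(n_1,\ldots,n_r;\ a_{k_1},\ldots,a_{k_r};\ \zeta(B'^{(k_1)}),\ldots,\zeta(B'^{(k_r)})\bigr).\]
\end{definition}

The blocks $B'^{(k_i)}$ are non-degenerate by the two lemmas below. The datum does not depend on $B'$ by \cite[Theorem 0.4]{IK1}. We make no use of this fact, since our proof applies to each choice of $B'$.

A non-zero vector of a quadratic space $U$ over $\frkk$ is called \emph{singular} if it is isotropic and orthogonal to all of $U$. We call $U$ \emph{regular} if it has no singular vector. The following facts hold in every characteristic (cf.\ \cite[Chapters 7 and 11]{Ta}).
\begin{itemize}
\item[(Q1)] The regular spaces are the orthogonal sums of hyperbolic planes and one anisotropic space. The latter has dimension $0$, $1$ or $2$, and we define the \emph{sign} $\chi(U)$ to be $1$, $0$ or $-1$ accordingly. Up to isometry there is exactly one anisotropic plane, and both regular planes represent every element of $\frkk^\times$.
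\item[(Q2)] The quadratic form of a regular space $U$ of dimension $d$ has $q^{d-1}+\chi(U)(q-1)q^{d/2-1}$ zeros, the origin included.
\item[(Q3)] (Witt's theorem) In a regular space of even dimension, every isometry between two subspaces extends to the whole space.
\end{itemize}
By (Q1), a regular space of even dimension is determined by its dimension and sign. Moreover every regular $U$ is a hyperplane of some regular space. If $\dim U$ is odd, the sign $\pm1$ of the larger space can be prescribed, because the anisotropic line embeds in either plane.

Let $B\in\calm(\ua)$. We define the \emph{weight} of $x=\sum x_ie_i\in F^n$ by $\omega(x)=\min_i(2\ord x_i+a_i)$. Then
\begin{equation}\label{eq.weight}
\ord B[x]\ge\omega(x),\qquad \ord\,(x,y)\ge\frac{\omega(x)+\omega(y)}2 .
\end{equation}

\begin{definition}
For $j\in\ZZ$, the \emph{residue space} $V_j(B)$ is the $\frkk$-vector space $\{\omega\ge j\}/\{\omega>j\}$ with the quadratic form $\vpi^{-j}B[x]\bmod\frkp$. We call $B$ \emph{regular} (with respect to $\ua$) if all $V_j(B)$ are regular. In that case the numbers $\chi_j(B)=\chi(V_j(B))$ are called the \emph{signs} of $B$.
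\end{definition}

Multiplication by $\vpi$ identifies $V_j(B)$ with $V_{j+2}(B)$, so there are only two residue spaces. A basis of $V_j(B)$ is given by the vectors $\vpi^{(j-a_i)/2}e_i$ with $a_i\equiv j\bmod2$. Thus, for $A=B^{(n-1)}$, we have $V_{a_n+1}(A)=V_{a_n+1}(B)$, while $V_{a_n}(A)$ is a hyperplane of $V_{a_n}(B)$. Conversely, given $A$ and $a_n$, any quadratic space containing $V_{a_n}(A)$ as a hyperplane arises from some $B$: one lifts its coefficients to obtain the last row and column. We call this \emph{bordering} $A$.

The next lemma is the only place where optimality is used.

\begin{lemma}\label{lem.opt}
If $B$ is optimal and $k$ is an end of $\ua=\GK(B)$, then $B^{(k)}$ is regular.
\end{lemma}

\begin{proof}
Suppose that $V_j(B^{(k)})$ has a singular vector, and let $e_l$ be the last basis vector occurring in it. After scaling, we may assume that $j=a_l$ and that the vector is represented by some $x\in e_l+\frko^{l-1}$ of weight $j$. We replace $e_l$ by $x$ and move it to the last position among the basis vectors of weight $j$. By \eqref{eq.weight} the new matrix is still in $\calm(\ua)$. So we may assume that $l\le k$ is an end and that $e_l$ itself is singular in $V_j(B^{(k)})$.

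Then $\ord B[e_l]\ge j+1$. For $i<l$ we have $\ord\,(e_i,e_l)\ge(a_i+j+1)/2$, by singularity if $a_i\equiv j\bmod 2$, and because orders are integers otherwise. For $i>l$ we have $a_i\ge j+1$ and $\ord\,(e_i,e_l)>j$. Hence $B\in\calm(a_1,\ldots,a_{l-1},j+1,\ldots,j+1)$, contrary to the maximality of $\ua$.
\end{proof}

Put $\frke_i=a_1+\cdots+a_i$ for odd $i$, and $\frke_i=2[(a_1+\cdots+a_i)/2]$ for even $i$.

\begin{lemma}\label{lem.inv}
A regular $B\in\calm(\ua)$ is non-degenerate, and
\[\frke_B=\frke_n,\qquad
\zeta(B)=\begin{cases}\chi_0(B)+\chi_1(B)&\text{if $n$ is odd,}\\ \chi_0(B)\chi_1(B)&\text{if $n$ is even.}\end{cases}\]
\end{lemma}

\begin{proof}
The order of the basis plays no role here. Multiplying $e_i$ by a power of $\vpi$ changes $a_i$, $\frke_B$ and $\frke_n$ by the same even integer, and it preserves $\zeta(B)$ and the residue spaces. So we may assume that every $a_i$ is $0$ or $1$.

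Suppose that $\dim V_j(B)\ge2$, where $j=0$ or $1$, and choose a regular plane in $V_j(B)$, hyperbolic if possible. After a unimodular change of the $e_i$ of weight $j$, the plane is spanned by two basis vectors. Their matrix is $\vpi^jK$ with $2K\in GL_2(\frko)$. By \eqref{eq.weight}, the orthogonal projection of any other $e_i$ to their span has coordinates of order at least $(a_i-j)/2$. It is therefore integral and of weight at least $a_i$. Subtracting these projections splits off $\vpi^jK$ without changing $\frko^n$ or $\omega$, and the complement is again regular. By Hensel's lemma, $K$ is equivalent to the form $xy$ if the plane is hyperbolic, and otherwise to the norm form $N$ of the unramified quadratic extension.

Removing a summand $\vpi^jxy$ lowers $\frke_B$ and $\frke_n$ by $2j$, and it changes neither $\zeta(B)$ nor the signs. So we may assume that both residue spaces are anisotropic. Then $\ord B[x]=\omega(x)$ for all $x$, and $B$ is anisotropic. Up to equivalence there remain the following forms, in which $u,u'\in\frko^\times$ and $c\in\frko$.
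\begin{itemize}
\item[(a)] The empty form, $N$, $\vpi N$ and $N\perp\vpi N$. The assertion holds because $D_N$ is a unit and $\xi_N=-1$.
\item[(b)] $(\vpi^ju)$ and $(\vpi^ju)\perp\vpi^{1-j}N$. Here $\ord D_B=\sum a_i$. The first form is split, and the second, being anisotropic, is not.
\item[(c)] $ux^2+\vpi cxy+\vpi u'y^2$. Here $u^{-2}D_B$ is the discriminant of an Eisenstein polynomial. Hence $\xi_B=0$, $\frkD_B=D_B\frko$ and $\frke_B=0$.\qedhere
\end{itemize}
\end{proof}

\section{The function attached to an EGK datum}

The two definitions in this section are those of \cite[Section 4]{IK2}.

\begin{definition}
A \emph{naive EGK datum} of length $n$ is a sequence $H=(\ua;\vep_1,\ldots,\vep_n)$, with $\ua\in\ZZ^n_{\ge0}$ non-decreasing and $\vep_i\in\{0,\pm1\}$, subject to the following conditions.
\begin{itemize}
\item[(i)] $\vep_i=0$ if and only if $i$ is even and $a_1+\cdots+a_i$ is odd.
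\item[(ii)] $\vep_1=1$, and $\vep_i=\vep_{i-2}\,\vep_{i-1}^{a_{i-1}+a_i}$ if $i\ge3$ is odd and $a_1+\cdots+a_{i-1}$ is even.
\end{itemize}
With $k_i$ and $n_i$ formed from $\ua$ as in Definition \ref{def.GK}, we say that $H$ \emph{lies over} the datum $(n_1,\ldots,n_r;a_{k_1},\ldots,a_{k_r};\vep_{k_1},\ldots,\vep_{k_r})$.
\end{definition}

\begin{definition}\label{def.F}
Let $H$ be a naive EGK datum of length $n$, and put $\vep_0=1$. Put $(\xi_n,\eta_n)=(\vep_{n-1},\vep_n)$ for odd $n$, and $(\xi_n,\eta_n)=(\vep_n,1)$ for even $n$. If $n=0$, put $\calf(H;Y,X)=1$. If $n\ge1$, put
\[\rho_n(X)=\frac1{1-\xi_nX}\quad(n\text{ odd}),\qquad
\rho_n(X)=\frac{1-\xi_nY^{-1}X}{1-X^2}\quad(n\text{ even}),\]
\[C_n(X)=Y^{\frke_{n-1}/2}X^{-(\frke_n-\frke_{n-1})/2}\rho_n(X),\]
and, with $H'$ obtained from $H$ by deleting $a_n$ and $\vep_n$,
\[\calf(H;Y,X)=C_n(X)\calf(H';Y,YX)+\eta_nC_n(X^{-1})\calf(H';Y,YX^{-1}).\]
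Finally, $\widetilde\calf(G;Y,X)$ means $\calf(H;Y,X)$ for any $H$ lying over $G$.
\end{definition}

Our $C_n(X)$ is written $C_n(\frke_n,\frke_{n-1},\xi_n;Y,X)$ in \cite{IK2}. For $n=1$ the recursion gives $\sum_{i=0}^{a_1}X^{i-a_1/2}$, which is the initial value taken there. It is plain from the recursion that
\begin{equation}\label{eq.sym}
\calf(H;Y,X^{-1})=\eta_n\calf(H;Y,X).
\end{equation}
We shall prove that some $H$ lies over $\EGK(B)$, and that the formula holds for every such $H$. The independence of $\widetilde\calf(G;Y,X)$ from $H$ is therefore not assumed (cf.\ Remark \ref{rem.cons}).

We call $B\in\calm(\ua)$ \emph{completely regular} if all the blocks $B^{(i)}$ are regular, and we then put $H(B)=(\ua;\zeta(B^{(1)}),\ldots,\zeta(B^{(n)}))$.

\begin{lemma}\label{lem.naive}
The sequences $H(B)$, for $B$ completely regular, are exactly the naive EGK data.
\end{lemma}

\begin{proof}
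Let $A$ be completely regular of degree $n-1$, put $\vep_i=\zeta(A^{(i)})$, and let $a_n$ be given. By induction, it suffices to show that the values of $\zeta(B)$, for the regular borderings $B$ of $A$, are the values which (i) and (ii) allow for $\vep_n$. We compute them by Lemma \ref{lem.inv}. Note that $d=\dim V_{a_n}(A)$ has the parity of $a_1+\cdots+a_{n-1}$ if $n$ is odd, and that of $a_1+\cdots+a_n+1$ if $n$ is even.

If $d$ is odd, then $\chi_{a_n}(B)=\pm1$ can be prescribed, and hence so can $\zeta(B)=\pm1$. In this case (i) and (ii) require only $\vep_n\ne0$. If $d$ and $n$ are even, then $\zeta(B)=0$, as (i) requires. If $d$ is even and $n$ is odd, then $\zeta(B)=\chi_{a_n+1}(A)$. This is $1$ for $n=1$. For $n\ge3$ it is the value in (ii), because $\vep_{n-2}=\chi_{a_{n-1}+1}(A)$ and $\vep_{n-1}=\chi_0(A)\chi_1(A)\neq0$.
\end{proof}

\section{An induction formula for the Siegel series}

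In this section $n\ge1$, $B\in\calm(\ua)$, and both $B$ and $A=B^{(n-1)}$ are assumed to be regular. We put
\[a=a_n,\qquad \sigma=a_1+\cdots+a_{n-1},\qquad Y=q^{1/2},\qquad X=Y^{n+1}t,\]
\[\Lambda_j=\{m\in F^{n-1}\mid\omega(m)\ge j\},\qquad d_j=\dim V_j(A).\]

\begin{lemma}\label{lem.hensel}
Let $x\in F^n$ have weight $j$, let $l>j$, and put $c=\lceil(j+l)/2\rceil$.
\begin{itemize}
\item[(1)] If $\omega(x'-x)\ge l$, then $B[x']\equiv B[x]\bmod\frkp^c$. In particular, if $\ord B[x]=j$, then $\ord B[x']=j$.
\item[(2)] If $\ord B[x]>j$, then $B[x']$ is uniformly distributed over $B[x]+\frkp^c$ as $x'$ runs over $x+\Lambda_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $j<c\le l$, (1) follows from \eqref{eq.weight}. In (2), the class $\bar x\in V_j(B)$ is non-zero and isotropic. It is not orthogonal to $V_j(A)$. For otherwise it would be singular in $V_j(A)+\frkk\bar x$, and this space is $V_j(A)$ or $V_j(B)$. So there is $y\in\Lambda_j$ with $\ord\,(x,y)=j$. Then $\vpi^{c-j}y\in\Lambda_l$, and for each $x'\in x+\Lambda_l$ we have, by \eqref{eq.weight},
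\[B[x'+u\vpi^{c-j}y]=B[x']+\vpi^c(\alpha u+\beta u^2)\qquad(u\in\frko)\]
with $\alpha\in\frko^\times$ and $\beta\in\frkp$. The map $u\mapsto\alpha u+\beta u^2$ preserves distances on $\frko$, so it is a bijection of $\frko$ preserving the measure. Averaging over $x'$ proves (2).
\end{proof}

\begin{theorem}\label{th.ind}
We have
\[(1-X^2)\,b(B,s)=(1-t)(1+qt)\,b(A,s-1)+Y^\sigma X^{a+1}P\,b(A,s),\]
where
\[P=\chi_a(B)Y^{-1}(1-X^2)-\chi_a(A)(1-Y^{-2}X^2)-\chi_{a+1}(A)(1-Y^{-2})X.\]
\end{theorem}

\begin{proof}
Lemma \ref{lem.square}, applied to $B$ and to $A\perp0$, gives
\[b(B,s)-b(A\perp0,s)=\int_{F^{n-1}}\bigl(h(B[m+e_n])-h(B[m])\bigr)w(m)\,dm.\]
As $a\ge a_i$ for all $i$, we have $\Lambda_a\subset\frko^{n-1}$, so $w$ is constant on the cosets of $\Lambda_a$. Let $m\notin\Lambda_a$. Then $m$ and $m+e_n$ have the same weight $j<a$, and they differ by a vector of weight $a$. By Lemma \ref{lem.hensel} with $l=a$, the values of $B$ on $m+\Lambda_a$ and on $m+e_n+\Lambda_a$ either all have order $j$, or are uniformly distributed over one and the same set. Hence the coset $m+\Lambda_a$ contributes nothing to the integral, and only $\Lambda_a$ remains. There $w=b(A,s)$, and the terms $\Psi_i$ of $h$ with $i\le a$ equal $1$ and cancel. Thus
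\begin{equation}\label{eq.diff}
b(B,s)-b(A\perp0,s)=J\,b(A,s),
\end{equation}
where, with $I_j(E)=\int_E\Psi_{j+1}(B[x])\,dx$ for the measure of $F^{n-1}$,
\[J=(1-q^{-1})\sum_{j\ge a}(q^nt)^{j+1}\bigl(I_j(e_n+\Lambda_a)-I_j(\Lambda_a)\bigr).\]

It remains to compute $J$. If $\omega(x)=i<j$, then $I_j(x+\Lambda_{i+1})=0$, because by Lemma \ref{lem.hensel} the values of $B$ on this set either have order $i$ or are uniformly distributed over $\frkp^{i+1}$. It follows that $I_j(\Lambda_a)=I_j(\Lambda_j)$ for $j\ge a$, and that $I_j(e_n+\Lambda_a)=0$ for $j>a$.

For $\omega(x)\ge j$, the value $\Psi_{j+1}(B[x])$ depends only on the class of $x$ in $V_j(B)$. It is $1$ at the zeros of the quadratic form and $-1/(q-1)$ elsewhere. By (Q2), its sum over a regular subspace $U$ is $\chi(U)Y^{\dim U}$. The complement of $V_a(A)$ in $V_a(B)$ consists of the $q-1$ non-zero multiples of $e_n+V_a(A)$. Therefore
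\begin{align*}
I_j(\Lambda_j)&=\vol(\Lambda_{j+1})\,Y^{d_j}\chi_j(A),\\
I_a(e_n+\Lambda_a)&=\vol(\Lambda_{a+1})\,Y^{d_a}\,\frac{\chi_a(B)Y-\chi_a(A)}{q-1}.
\end{align*}
Now $q^nt=Y^{n-1}X$ and
\[\vol(\Lambda_{j+1})=\prod_{i<n}q^{-\lceil(j+1-a_i)/2\rceil}=Y^{\sigma-(n-1)(j+1)-d_j}.\]
Summing the geometric series, we obtain
\[J=Y^\sigma X^{a+1}\left(\frac{\chi_a(B)Y-\chi_a(A)}{Y^2}-(1-Y^{-2})\frac{\chi_a(A)+\chi_{a+1}(A)X}{1-X^2}\right),\]
that is, $(1-X^2)J=Y^\sigma X^{a+1}P$. Since $X^2=q^{n+1}t^2$, the theorem follows from \eqref{eq.diff} and Lemma \ref{lem.zero}.
\end{proof}

After normalization, this is the recursion of Definition \ref{def.F}.

\begin{corollary}\label{cor.compl}
If $B$ is completely regular, then
\[\widetilde F(B,X)=\calf(H(B);q^{1/2},X).\]
\end{corollary}

\begin{proof}
We use the notation of Definition \ref{def.F} for $H(B)$. Put $\xi=\xi_n$ and $\eta=\eta_n\eta_{n-1}$. These are the values of $\zeta$ at the matrix of even degree and at the matrix of odd degree, respectively, among $A$ and $B$. The definition of $\gamma$ gives
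\[(1-t)(1+qt)\gamma(A,qt)=(1-X^2)\rho_n(X)\gamma(B,t),\]
\[\delta:=\frac{\gamma(B,t)}{\gamma(A,t)}=
\begin{cases}1-\xi Y^{-2}X&\text{if $n$ is odd,}\\ (1-Y^{-2}X^2)/(1-\xi Y^{-1}X)&\text{if $n$ is even.}\end{cases}\]
Lemma \ref{lem.inv} gives the following table, in which the signs are listed in the order $\chi_a(A),\chi_{a+1}(A),\chi_a(B)$.
\[\begin{array}{cc|ccccc}
n&d_a&\xi&\text{signs}&\frke_{n-1}&\frke_n-\frke_{n-1}&P/\delta\\ \hline
\text{odd}&\text{even}&\pm1&\xi\eta,\ \eta,\ 0&\sigma&a&-\xi\eta(1+\xi X)\\
\text{odd}&\text{odd}&0&0,\ 0,\ \eta&\sigma-1&a+1&\eta Y^{-1}(1-X^2)\\
\text{even}&\text{odd}&\pm1&0,\ \eta,\ \xi\eta&\sigma&a&\eta(\xi Y^{-1}-X)\\
\text{even}&\text{even}&0&\eta,\ 0,\ 0&\sigma&a-1&-\eta
\end{array}\]
In each row we have
\[\frac{Y^\sigma X^{a+1}P}{(1-X^2)\delta}=\eta\,Y^{\frke_{n-1}}X^{\frke_n-\frke_{n-1}}\rho_n(X^{-1}).\]
Dividing the formula of Theorem \ref{th.ind} by $(1-X^2)\gamma(B,t)$, we therefore get
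\[F(B,t)=\rho_n(X)F(A,qt)+\eta\,Y^{\frke_{n-1}}X^{\frke_n-\frke_{n-1}}\rho_n(X^{-1})F(A,t).\]
Since $\frke_B=\frke_n$ and $\frke_A=\frke_{n-1}$, this says that
\[\widetilde F(B,X)=C_n(X)\widetilde F(A,YX)+\eta\,C_n(X^{-1})\widetilde F(A,Y^{-1}X).\]
By induction $\widetilde F(A,X)=\calf(H(A);Y,X)$. By \eqref{eq.sym}, we then have $\eta\widetilde F(A,Y^{-1}X)=\eta_n\calf(H(A);Y,YX^{-1})$, and the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{th.main}}

Lemma \ref{lem.opt} guarantees the regularity of $B^{(k)}$ only at the ends $k$. To pass from one end to the next, we use Theorem \ref{th.ind} in both directions.

\begin{lemma}\label{lem.both}
Let $B_1,B_2\in\calm(\ua)$ be regular with the same signs. Assume that $A_1=B_1^{(n-1)}$ and $A_2=B_2^{(n-1)}$ are also regular with the same signs. Then $b(B_1,s)=b(B_2,s)$ if and only if $b(A_1,s)=b(A_2,s)$.
\end{lemma}

\begin{proof}
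Let $f(t)$ be the power series $b(A_1,s)-b(A_2,s)$. The polynomial $P$ of Theorem \ref{th.ind} is the same for $B_1$ and $B_2$, so that
\[(1-X^2)\bigl(b(B_1,s)-b(B_2,s)\bigr)=(1-t)(1+qt)f(qt)+Y^\sigma X^{a+1}Pf(t).\]
If $f=0$, the right-hand side vanishes. If $f$ has lowest term $ct^j$ with $c\ne0$, the right-hand side has lowest term $cq^jt^j$, because $t$ divides $X^{a+1}$.
\end{proof}

\begin{proposition}\label{prop.comp}
Let $B,E\in\calm(\ua)$, with $E$ completely regular. Assume that, for every end $k$ of $\ua$, the block $B^{(k)}$ is regular and $\zeta(B^{(k)})=\zeta(E^{(k)})$. Then $B$ and $E$ have the same signs and the same Siegel series.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $a=a_n$, and let $k$ be the number of indices $i$ with $a_i<a$. By induction, $B^{(k)}$ and $E^{(k)}$ have the same signs and the same Siegel series. The residue space $V_{a+1}$ does not change from degree $k$ on, so $\chi_{a+1}(B)=\chi_{a+1}(E)$. Also $\chi_a(B)=\chi_a(E)$: both vanish if $\dim V_a(B)$ is odd, and otherwise the equality follows from $\zeta(B)=\zeta(E)$ and Lemma \ref{lem.inv}.

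If $\dim V_a(B)$ is even, put $\widehat B=B$. If it is odd, border $B$ to a regular matrix $\widehat B\in\calm(a_1,\ldots,a_n,a)$. Let $\hat n$ be the degree of $\widehat B$. In either case $W=V_a(\widehat B)$ is regular of even dimension. By the remarks following (Q3), there is a chain of regular spaces
\[V_a(B^{(k)})=U_k\subset U_{k+1}\subset\cdots\subset U_{\hat n},\]
each a hyperplane of the next, with $\chi(U_i)=\chi_a(E^{(i)})$ for $k\le i\le n$ and $\chi(U_{\hat n})=\chi(W)$. Then there is an isometry $U_{\hat n}\to W$, and by (Q3) we may take it to be the identity on $U_k$. So we may regard the chain as lying in $W$.

The vectors $e_{k+1},\ldots,e_{\hat n}$ all have weight $a$, and they give a basis of $W/U_k$. Choose $g\in GL_{\hat n-k}(\frko)$ whose reduction changes this basis into one adapted to the chain, and put $T=\widehat B[1_k\perp g]$. This substitution preserves weights. We have $T^{(k)}=B^{(k)}$, and
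\[V_a(T^{(i)})\cong U_i,\qquad V_{a+1}(T^{(i)})=V_{a+1}(B^{(k)})\qquad(k\le i\le\hat n).\]
Thus $T^{(i)}$ is regular, with the same signs as $E^{(i)}$, for $k\le i\le n$. Applying Lemma \ref{lem.both} in the degrees $k+1,\ldots,n$ in turn, we obtain
\[b(T^{(n)},s)=b(E,s).\]
On the other hand, $T$ and $\widehat B$ are $GL_{\hat n}(\frko)$-equivalent, so $b(T,s)=b(\widehat B,s)$. If $\hat n=n$, we are done. If $\hat n=n+1$, then Lemma \ref{lem.both}, applied in the other direction to $T$ and $\widehat B$, gives $b(T^{(n)},s)=b(B,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Since $\widetilde F(B,X)$ depends only on the class of $B$, we may assume that $B$ is the optimal form used to define $\EGK(B)$. Put $\ua=\GK(B)$. By Lemma \ref{lem.opt}, $B^{(k)}$ is regular for every end $k$.

There is a naive EGK datum over $\EGK(B)$. Indeed, by successive bordering we can build a completely regular $E\in\calm(\ua)$ with $\chi_{a_k}(E^{(k)})=\chi_{a_k}(B^{(k)})$ at each end $k$. The other sign is inherited from the preceding end, or from degree $0$, so it agrees as well. By Lemmas \ref{lem.inv} and \ref{lem.naive}, $H(E)$ is a datum of the required kind.

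Now let $H$ be any naive EGK datum over $\EGK(B)$. By Lemma \ref{lem.naive}, $H=H(E)$ for some completely regular $E\in\calm(\ua)$. Proposition \ref{prop.comp} gives $b(B,s)=b(E,s)$. Moreover $\zeta(B)=\zeta(E)$, and $\frke_B=\frke_E$ by Lemma \ref{lem.inv}. Hence, by Corollary \ref{cor.compl},
\[\widetilde F(B,X)=\widetilde F(E,X)=\calf(H;q^{1/2},X).\qedhere\]
\end{proof}

\begin{remark}\label{rem.cons}
Two ingredients of the original proof now follow.

(1) Theorem \ref{th.main} and \eqref{eq.sym} give the functional equation of \cite{Kat} and \cite{Ike2}: $\widetilde F(B,X^{-1})$ equals $\eta_B\widetilde F(B,X)$ for odd $n$, and $\widetilde F(B,X)$ for even $n$.

(2) Let $H_1$ and $H_2$ lie over the same datum. By Lemma \ref{lem.naive}, Proposition \ref{prop.comp} and Corollary \ref{cor.compl} for the fields $\QQ_p$, the rational functions $\calf(H_1;Y,X)$ and $\calf(H_2;Y,X)$ agree at $Y=p^{1/2}$ for every prime $p$. Hence they are equal, which is \cite[Theorem 4.1]{IK2}.
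\end{remark}

\section{An example}

The following form shows what the added variable does. Let $q$ be even, and let $B$ be the matrix of $x_1^2+\vpi^2x_2x_3$. The first entry of $\GK(B)$ is $0$, and the entries have sum $\frke_B=4$. So $B$ is optimal with $\GK(B)=(0,2,2)$. It belongs to the first of the two exceptional families of \cite[Section 7]{IK2}. The form on $V_0(B)$ is $x_1^2+x_2x_3$, for which $e_1$ is orthogonal to the whole space. Hence no regular plane lies between $V_0(B^{(1)})$ and $V_0(B)$.

We border $B$ to the form
\[\widehat B[x]=x_1^2+\vpi^2x_2x_3+\vpi x_1x_4\]
with weights $(0,2,2,2)$. In the basis $e_1,\ e_4,\ e_2+e_3,\ e_3$ it becomes
\[T[x]=x_1^2+\vpi x_1x_2+\vpi^2x_3^2+\vpi^2x_3x_4,\]
which is completely regular, with $H(T^{(3)})=(0,2,2;1,1,1)$. By Lemma \ref{lem.both}, $B$ and $T^{(3)}$ have the same Siegel series. Since $\calf((0,2;1,1);Y,X)=X^{-1}-Y^{-1}+X$, we obtain
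\[\widetilde F(B,X)=\frac{X^{-2}-X^{-1}+q}{1-X}+\frac{X^2-X+q}{1-X^{-1}}=X^{-2}+q+X^2.\]

\begin{thebibliography}{99}

\bibitem{B-T} F. Bruhat and J. Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local. II. Groupes unitaires}, Bull. Soc. Math. France \textbf{115} (1987), 141--195.

\bibitem{C-K} S. Cho and T. Kang, \emph{On the Siegel series in terms of lattice counting}, arXiv:2403.12476.

\bibitem{C-Y} S. Cho and T. Yamauchi, \emph{A reformulation of the Siegel series and intersection numbers}, Math. Ann. \textbf{377} (2020), 1757--1826.

\bibitem{E-T} M. A. Elomary and J.-P. Tignol, \emph{Springer's theorem for tame quadratic forms over Henselian fields}, Math. Z. \textbf{269} (2011), 309--323.

\bibitem{G-I} O. Goldman and N. Iwahori, \emph{The space of $p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem{G-K} B. H. Gross and K. Keating, \emph{On the intersection of modular correspondences}, Invent. Math. \textbf{112} (1993), 225--245.

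\bibitem{HLSYZ} Q. He, C. Li, Y. Shi, T. Yang and B. Zhu, \emph{Functional equations for local density polynomials, intertwining operators and local gamma factors}, arXiv:2612.15718.

\bibitem{Ike1} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. \textbf{154} (2001), 641--681.

\bibitem{Ike2} T. Ikeda, \emph{On the functional equation of the Siegel series}, J. Number Theory \textbf{172} (2017), 44--62.

\bibitem{IK1} T. Ikeda and H. Katsurada, \emph{On the Gross-Keating invariant of a quadratic form over a non-archimedean local field}, Amer. J. Math. \textbf{140} (2018), 1521--1565.

\bibitem{IK2} T. Ikeda and H. Katsurada, \emph{An explicit formula for the Siegel series of a quadratic form over a non-archimedean local field}, J. Reine Angew. Math. \textbf{783} (2022), 1--47. Numbers refer to arXiv:1602.06617.

\bibitem{Kat} H. Katsurada, \emph{An explicit formula for Siegel series}, Amer. J. Math. \textbf{121} (1999), 415--452.

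\bibitem{Ki1} Y. Kitaoka, \emph{A note on local densities of quadratic forms}, Nagoya Math. J. \textbf{92} (1983), 145--152.

\bibitem{Ki2} Y. Kitaoka, \emph{Dirichlet series in the theory of Siegel modular forms}, Nagoya Math. J. \textbf{95} (1984), 73--84.

\bibitem{Ta} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
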